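\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Condition numbers at the edge of the real elliptic ensemble:\\ weak non-normality from a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tarnowski determined the joint density of a real eigenvalue and its squared condition number at the spectral edge of almost symmetric real elliptic matrices. His proof starts from a finite-$N$ formula obtained by supersymmetry and uses computer algebra to follow several orders of cancellation in a saddle point expansion. We give a short proof directly from the matrix model. Wick's rule expresses the finite-$N$ density as a sum of squares of Hermite functions with nonnegative weights. Nothing cancels in this sum, so its limit follows from leading-order asymptotics and dominated convergence.
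\end{abstract}

\section{Introduction}

A simple eigenvalue $\lambda_k$ of a non-normal matrix has a left and a right eigenvector. When they are normalized by $\langle L_k|R_k\rangle=1$, the self-overlap $O_{kk}=\langle L_k|L_k\rangle\langle R_k|R_k\rangle\geq1$ is the square of the condition number of $\lambda_k$. For complex Ginibre matrices its mean was computed by Chalker and Mehlig~\cite{CM}, and its distribution by Bourgade and Dubach~\cite{BD} and by Fyodorov~\cite{F}. The last work also covers real eigenvalues of real Ginibre matrices. Osman~\cite{Osman} proved that these limiting laws are universal for matrices with independent entries.

The onset of non-normality can be followed in the real elliptic ensemble of $N\times N$ matrices,
\begin{equation}\label{eq:ensemble}
P(X)\,dX=C_N^{-1}\exp\left(-\frac{\Tr(XX^T-\tau X^2)}{2(1-\tau^2)}\right)dX,\qquad
C_N=(2\pi)^{\frac{N^2}{2}}(1+\tau)^{\frac N2}(1-\tau^2)^{\frac{N(N-1)}{4}},
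\end{equation}
where we take $0<\tau<1$. The entries are centered Gaussians with $\av{X_{ij}X_{kl}}=\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}$, so the matrix becomes symmetric as $\tau\to1$. We study the joint density
\begin{equation}\label{eq:jpdf}
\cP_N(z,t)=\Big\langle\sum_{\lambda_k\in\mathbb R}\delta(z-\lambda_k)\,\delta(t+1-O_{kk})\Big\rangle,\qquad z\in\mathbb R,\quad t>0,
\end{equation}
always in its continuous version.

Fyodorov and Tarnowski~\cite{FT} computed \eqref{eq:jpdf} at finite $N$ by evaluating its Laplace transform with Grassmann integrals. They analyzed the result at fixed $\tau$, and in the bulk for $1-\tau\sim N^{-1}$. At the edge the crossover occurs for $1-\tau\sim N^{-1/3}$, as it does for the eigenvalues alone~\cite{Bender,AP}. The limit of \eqref{eq:jpdf} in this regime was found by Tarnowski~\cite{T}, whose proof is the only one we know. He writes the formula of~\cite{FT} in terms of double contour integrals. Their leading contributions cancel, so the exponent is expanded through order $N^{-4/3}$ and the terms are collected in Mathematica.

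Here we derive a different finite-$N$ formula, in which all terms are nonnegative. The proof does not use the formula of~\cite{FT} or any lemma of~\cite{T}. Its only input from random matrix theory is the Jacobian of the partial Schur decomposition~\cite{EKS}, which was first applied to this problem in~\cite{F}. We avoid the Laplace transform by a change of variables, an idea used by Osman~\cite{Osman} for Gauss-divisible matrices. The remaining average is the second moment of a Gaussian determinant, which we compute by counting cycles of permutations. This is a classical technique; see~\cite{BLP} for a recent account in the symmetric case. For an unmodified elliptic matrix that moment is known~\cite{APS,FT}. The point of the present paper is that the overlap enters only through the distribution of one row and column, and that the cycle expansion then gives a sum whose edge limit can be taken term by term.

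\section{Statement and discussion of the main results}

The limit involves the deformed Airy function
\begin{equation}\label{eq:Aib}
\Ai_b(p)=e^{\frac{b^2p}{2}+\frac{b^6}{12}}\Ai\Big(p+\frac{b^4}{4}\Big)
=\frac1{2\pi}\int_{\mathbb R}e^{\frac{U^3}{3}+\frac{b^2U^2}{2}-pU}\,d\eta,\qquad U=1+\ii\eta .
\end{equation}
The shift $U\to U-b^2/2$ turns the integral into the usual one for $\Ai$ along a vertical line. The function $\Ai_b$ solves $\Ai_b''=b^2\Ai_b'+p\,\Ai_b$, and it decays faster than any exponential as $p\to+\infty$, as do its derivatives.

\begin{theorem}[Tarnowski {\cite[Theorem 2.1]{T}}]\label{th:main}
Let $b>0$, $\zeta\in\mathbb R$ and $t>0$. Put $u=b^2/t$ and
\begin{equation}\label{eq:scaling}
\tau=1-b^2N^{-1/3},\qquad z=(1+\tau)\sqrt N+\zeta N^{-1/6}.
\end{equation}
Then, locally uniformly in $(b,\zeta,t)$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}N^{-1/6}\cP_N(z,t)=\frac{b^2}{t^2}\left(T_0+uT_1+u^2T_2+u^3T_3\right)\exp\left(\zeta u-\frac{b^2u^2}{2}-\frac{u^3}{3}\right),
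\end{equation}
where, with $I=\int_\zeta^\infty\Ai_b(p)^2\,dp$,
\begin{align*}
T_3&=\int_\zeta^\infty\left[\Ai_b'(p)^2-\Ai_b(p)\Ai_b''(p)\right]dp, &
T_1&=-\zeta T_3+\tfrac12\Ai_b(\zeta)^2+b^2I,\\
T_2&=b^2T_3+I, &
T_0&=-T_3+\tfrac12b^2\Ai_b(\zeta)^2-\tfrac12\Ai_b(\zeta)\Ai_b'(\zeta)-\zeta I.
\end{align*}
\end{theorem}

Taking $b>0$ loses nothing. Only $b^2$ appears, and for $b=0$ the matrix is symmetric, so both sides of \eqref{eq:main} vanish for $t>0$.

To state the finite-$N$ formula, let
\begin{equation}\label{eq:par}
m=N-2,\qquad r=\frac{z}{1+\tau},\qquad q=\frac{t}{1-\tau},\qquad \alpha=\frac{1+\tau}{1+q},\qquad \beta=\frac{1+\tau}{1+\tau+q},
\end{equation}
and $h_j=1+\tau+\dots+\tau^j$, with $h_{-1}=0$. We use the monic Hermite polynomials and the corresponding Hermite functions
\begin{equation}\label{eq:hermite}
p_k(z)=\tau^{k/2}\He_k\Big(\frac z{\sqrt\tau}\Big)=\frac1{\sqrt{2\pi\tau}}\int_{\mathbb R}(z+\ii\xi)^ke^{-\frac{\xi^2}{2\tau}}d\xi,\qquad
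\psi_k(z)=\frac{p_k(z)}{\sqrt{k!}}\,e^{-\frac{z^2}{2(1+\tau)}}.
\end{equation}
Recall that $p_k'=kp_{k-1}$ and $p_{k+1}=zp_k-\tau kp_{k-1}$.

\begin{proposition}\label{th:finite}
For $N\geq2$, $0<\tau<1$, $z\in\mathbb R$ and $t>0$,
\begin{equation}\label{eq:finite}
\cP_N(z,t)=\frac{e^{\Phi}}{2\sqrt{2\pi}\,(1+\tau)\,t}\sqrt{\frac q{1+q}}\;
\sum_{j=0}^m\left[\beta^2h_j\left(\frac{r(1+t)}{1+q}\psi_{m-j}(z)-\tau\psi_{m-j}'(z)\right)^2+c_j\,\psi_{m-j}(z)^2\right],
\end{equation}
where $\Phi=\frac12\alpha r^2+\frac m2\ln(1-\beta)$ and
\begin{equation}\label{eq:c}
c_j=\alpha h_j+\tau^2\beta^2(j+1)h_{j-1}+(1+\tau)\beta\,(j+1-h_j).
\end{equation}
\end{proposition}

Since $h_j\leq j+1$, all weights in \eqref{eq:finite} are nonnegative. In the scaling \eqref{eq:scaling} the sum becomes a Riemann sum in $s=jN^{-1/3}$. The next lemma evaluates the integral to which it converges.

\begin{lemma}\label{th:integral}
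For $s\geq0$ put $A=\Ai_b(\zeta+s)$, $B=b^2\Ai_b(\zeta+s)-\Ai_b'(\zeta+s)$ and $W=(1-e^{-b^2s})/b^2$. Then
\begin{equation}\label{eq:integral}
\int_0^\infty\left\{uW\left[(uA+B)^2+sA^2\right]+\left(s-\tfrac12W\right)A^2\right\}ds=T_0+uT_1+u^2T_2+u^3T_3.
\end{equation}
\end{lemma}

\begin{remark}
As $0\le W\leq s$, formula \eqref{eq:integral} shows that the limit \eqref{eq:main} is strictly positive, which is not apparent from the coefficients $T_0,\dots,T_3$.
\end{remark}

Proposition~\ref{th:finite} is proved in sections~\ref{sec:reduction} and~\ref{sec:cycles}. In section~\ref{sec:limit} we take the limit and obtain Theorem~\ref{th:main}. Section~\ref{sec:coeff} contains the proof of Lemma~\ref{th:integral}.

\section{Proofs of the results}

\subsection{Reduction to a Gaussian determinant}\label{sec:reduction}

We use the partial Schur decomposition in the following form (\cite{EKS}; see also \cite[section 3.1]{FT}). If $F(X,\lambda)\geq0$ is measurable and invariant under orthogonal conjugation of $X$, then
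\begin{equation}\label{eq:schur}
\int\sum_{\lambda_k\in\mathbb R}F(X,\lambda_k)\,dX=\frac{\pi^{N/2}}{\Gamma(N/2)}\int F(\tilde X,z)\,|\det(z-Y)|\,dz\,dw\,dY,\qquad
\tilde X=\begin{pmatrix}z&w^T\\0&Y\end{pmatrix}.
\end{equation}
Here $z\in\mathbb R$, $w\in\mathbb R^{m+1}$, and $Y$ is a real square matrix whose rows and columns we label $0,1,\dots,m$. The density \eqref{eq:ensemble} factorizes as
\[
P(\tilde X)=\frac{e^{-\frac{z^2}{2(1+\tau)}}\;e^{-\frac{|w|^2}{2(1-\tau^2)}}}{(2\pi)^{N-1/2}(1+\tau)^{1/2}(1-\tau^2)^{(m+1)/2}}\;P(Y),
\]
where $P(Y)$ is the elliptic density in size $N-1$.

The right and left eigenvectors of $\tilde X$ for the eigenvalue $z$ are $(1,0,\dots,0)^T$ and $(1,y^T)$, where $w=(z-Y)^Ty$. Hence $t=|y|^2$. We integrate over $y$ instead of $w$, which produces a second factor $|\det(z-Y)|$. By orthogonal invariance the average over $Y$ depends only on $|y|$. We may therefore take $y=\sqrt t\,e_0$ and replace $dy$ by $\pi^{(m+1)/2}\,\Gamma(\frac{m+1}2)^{-1}t^{(m-1)/2}dt$. The duplication formula gives $2^{N-1/2}\Gamma(\frac N2)\Gamma(\frac{N-1}2)=2\sqrt{2\pi}\,m!$, and with $M=z-Y$ we obtain
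\begin{equation}\label{eq:row}
\cP_N(z,t)=\frac{e^{-\frac{z^2}{2(1+\tau)}}}{2\sqrt{2\pi(1+\tau)}\;m!\;t}\left(\frac q{1+\tau}\right)^{\frac{m+1}2}
\av{(\det M)^2\exp\Big(-\frac{q}{2(1+\tau)}\sum_{a=0}^mM_{0a}^2\Big)}.
\end{equation}

The exponential is a Gaussian weight on row $0$ of $M$, whose entries are independent. We absorb it into their distribution by completing the square.
\begin{itemize}
\item The entry $M_{00}$ has mean $z$ and variance $1+\tau$. It acquires mean $\alpha r$ and variance $\alpha$, at the cost of a factor $(1+q)^{-1/2}\exp\big(\frac12\alpha r^2-\frac{z^2}{2(1+\tau)}\big)$.
\item Each $M_{0a}$ with $a\geq1$ is a standard Gaussian. It acquires variance $\beta$, at the cost of a factor $\beta^{1/2}$.
\end{itemize}
The conditional law of the other entries given row $0$ does not change. In particular, $M_{a0}$ is still $\tau M_{0a}$ plus an independent centered Gaussian of variance $1-\tau^2$.

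Call the reweighted matrix $Z$. It is Gaussian, its off-diagonal entries are centered, and $Z_{ij}$ and $Z_{kl}$ are uncorrelated unless $\{i,j\}=\{k,l\}$. Its block with indices $1,\dots,m$ is $z$ minus an elliptic matrix, and for $a\geq1$
\begin{equation}\label{eq:Z}
\av{Z_{00}}=\alpha r,\quad \Var Z_{00}=\alpha,\quad \Var Z_{0a}=\beta,\quad \Var Z_{a0}=1-\tau^2+\tau^2\beta,\quad \Cov(Z_{0a},Z_{a0})=\tau\beta.
\end{equation}
Since $q\beta/(1+\tau)=1-\beta$, formula \eqref{eq:row} becomes
\begin{equation}\label{eq:reduced}
\cP_N(z,t)=\frac{e^{\Phi}}{2\sqrt{2\pi}\,(1+\tau)\,t}\sqrt{\frac q{1+q}}\;\cdot\;e^{-\frac{z^2}{1+\tau}}\,\frac{\av{(\det Z)^2}}{m!}.
\end{equation}

\subsection{Summing over cycles}\label{sec:cycles}

Give a fixed point $(i)$ of a permutation the weight $\omega=\Var Z_{ii}$, and a cycle $\gamma$ of length at least two the weight
\[
\omega(\gamma)=\prod_{i\in\gamma}\Var Z_{i\gamma(i)}+\prod_{i\in\gamma}\Cov\left(Z_{i\gamma(i)},Z_{\gamma(i)i}\right).
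\]
Write $Z[S^c]$ for the principal submatrix with indices outside $S$. An empty determinant equals $1$.

\begin{lemma}\label{th:wick}
We have
\begin{equation}\label{eq:wick}
\av{(\det Z)^2}=\sum_{S\subseteq\{0,\dots,m\}}\av{\det Z[S^c]}^2\sum_{\pi\in\mathrm{Sym}(S)}\ \prod_{\text{cycles }\gamma\text{ of }\pi}\omega(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Expand the two determinants over permutations $\pi$ and $\pi'$. By Wick's rule, each factor is either replaced by its mean or paired with another factor, and a pair contributes its covariance. In a nonzero term, an unpaired factor is a fixed point, and a pair within one determinant is a transposition. The remaining factors, which are paired across the two determinants, therefore form complete cycles of $\pi$ and of $\pi'$. Paired factors carry the same indices, so these cycles cover the same set $S$ in both permutations. Summing over everything outside $S$ gives $\av{\det Z[S^c]}$ once for each determinant.

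Now fix $\pi$ on $S$. A diagonal factor is paired with its copy. An off-diagonal factor $Z_{ij}$ is paired either with $Z_{ij}$ (we say it is kept) or with $Z_{ji}$ (it is reversed). If $Z_{ij}$ were kept and the next factor $Z_{jk}$ of its cycle were reversed, then $\pi'$ would have two factors in column $j$. So each cycle of length at least two is kept or reversed as a whole. Both choices are possible, independently for each cycle, and they give the two terms of $\omega(\gamma)$. For a transposition they give the same $\pi'$ but different pairings. Finally, $\pi$ and $\pi'$ have the same cycle type on $S$, so their signs cancel.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:finite}]
We evaluate \eqref{eq:wick}. Suppose that $S$ contains $j$ of the indices $1,\dots,m$, and put $k=m-j$. There are $m!/(j!\,k!)$ ways to choose these indices.

\emph{The mean determinants.} Only fixed points and transpositions contribute to them. For $k$ nonzero indices, the mean determinant therefore obeys the recurrence $p_{k+1}=zp_k-\tau kp_{k-1}$ and equals $p_k(z)$. If the index $0$ is added, it is either fixed or transposed with one of the $k$ others. By \eqref{eq:Z} the mean is then $\alpha r\,p_k-\tau\beta\,p_k'$.

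\emph{The case $0\notin S$.} A cycle of length $\ell$ that avoids $0$ has weight $1+\tau^\ell$. The inner sum in \eqref{eq:wick} then equals $j!\,h_j$. Indeed, removing the cycle through a given index shows that this sum, divided by $j!$, satisfies the recurrence
\begin{equation}\label{eq:newton}
jh_j=\sum_{\ell=1}^j(1+\tau^\ell)h_{j-\ell},\qquad h_0=1.
\end{equation}
The numbers $h_j$ satisfy it too, as one sees from the logarithmic derivative of $\sum_jh_jx^j=(1-x)^{-1}(1-\tau x)^{-1}$.

\emph{The case $0\in S$.} Either $0$ is a fixed point, of weight $\alpha$, or its cycle passes through $\ell\geq1$ other indices. There are $j!/(j-\ell)!$ such cycles, each of weight $\beta(1-\tau^2+\tau^2\beta)+(\tau\beta)^2\tau^{\ell-1}$. The inner sum is therefore $j!$ times
\[
\alpha h_j+\tau^2\beta^2\sum_{\ell=1}^j(1+\tau^{\ell-1})h_{j-\ell}+(1+\tau)\beta\sum_{\ell=1}^j(1-\tau)h_{j-\ell}.
\]
The first sum is $2h_{j-1}+(j-1)h_{j-1}$ by \eqref{eq:newton}. The second is $\sum_{\ell=1}^j(1-\tau^\ell)=j+1-h_j$. So this expression is $c_j$.

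Adding the two cases, we find
\[
\frac{\av{(\det Z)^2}}{m!}=\sum_{j+k=m}\frac1{k!}\left[h_j\left(\alpha r\,p_k-\tau\beta\,p_k'\right)^2+c_j\,p_k^2\right].
\]
Multiplication by $e^{-z^2/(2(1+\tau))}/\sqrt{k!}$ turns $p_k$ into $\psi_k$ and $p_k'$ into $\psi_k'+r\psi_k$. Since $\alpha-\tau\beta=\beta(1+t)/(1+q)$, substitution into \eqref{eq:reduced} gives \eqref{eq:finite}.
\end{proof}

\subsection{The edge limit}\label{sec:limit}

From now on we assume \eqref{eq:scaling} and write $\eps=N^{-1/3}$. Then $1-\tau=b^2\eps$ and $1/q=u\eps$, and
\begin{equation}\label{eq:limits}
r^2\eps^3\to1,\qquad \eps(r^2-m)\to\zeta,\qquad \alpha/\eps\to2u,\qquad \beta/\eps\to2u .
\end{equation}
The arguments below remain valid when $b,\zeta,t$ are replaced by sequences converging to them, which gives the local uniformity in Theorem~\ref{th:main}. Constants $C$ do not depend on $N$ or $j$.

\begin{lemma}\label{th:airy}
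For $0\leq j\leq m$ define $f_j$ and $g_j$ by
\[
\psi_{m-j}(z)=(2\pi\eps)^{1/4}f_j,\qquad \psi_{m-j}'(z)=(2\pi\eps)^{1/4}\eps^{-1/2}g_j.
\]
For all large $N$ we have $|f_j|+|g_j|\leq Ce^{-\eps j/2}$. If $\eps j\to s$, then $f_j\to\Ai_b(\zeta+s)$ and $g_j\to\Ai_b'(\zeta+s)$.
\end{lemma}

\begin{proof}
Let $k=m-j$. Putting $x=z+\ii\xi$ in \eqref{eq:hermite}, we have
\[
\psi_k(z)=\frac{1}{\ii\sqrt{2\pi\tau\,k!}}\int x^k\exp\left(\frac{(x-z)^2}{2\tau}-\frac{z^2}{2(1+\tau)}\right)dx ,
\]
and by Cauchy's theorem the integral may be taken upwards along any vertical line. Differentiation in $z$ multiplies the integrand by $(r-x)/\tau$. We choose the line $x=r(1+\eps U)$ with $U=1+\ii\eta$, and get
\begin{equation}\label{eq:fg}
f_j=\frac{\sqrt{\rho\nu_k}}{2\pi}\int_{\mathbb R}e^{E_k(U)}d\eta,\qquad
g_j=-\frac{\rho\sqrt{\rho\nu_k}}{2\pi}\int_{\mathbb R}Ue^{E_k(U)}d\eta,
\end{equation}
where
\[
\rho=\frac{r\eps^{3/2}}{\tau},\qquad \nu_k=\sqrt{2\pi}\,r\,\frac{e^{-r^2}r^{2k}}{k!},\qquad
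E_k(U)=k\ln(1+\eps U)-r^2\eps U+\frac{r^2\eps^2U^2}{2\tau}.
\]
Here $\rho\to1$. By Stirling's formula $\nu_k\to1$ whenever $k-r^2=o(r)$, and in particular when $\eps j\to s$. As $\nu_k$ is largest at $k=\lfloor r^2\rfloor$, it is also bounded uniformly in $k$.

For fixed $U$ and $\eps j\to s$, the limits \eqref{eq:limits} give
\begin{align}
E_k(U)&=r^2\left[\ln(1+\eps U)-\eps U+\frac{\eps^2U^2}2\right]+\frac{r^2\eps^3}{\tau}\,\frac{b^2U^2}{2}+(k-r^2)\ln(1+\eps U)\nonumber\\
&\longrightarrow\ \frac{U^3}3+\frac{b^2U^2}2-(\zeta+s)U.\label{eq:Elimit}
\end{align}
For large $N$ we have $k\leq m\leq(1+\eps)^2r^2$, because $m/r^2=1+O(\eps^2)$. Hence, for all $\eta$,
\[
\operatorname{Re}E_k(U)-E_k(1)=\frac k2\ln\left(1+\frac{\eps^2\eta^2}{(1+\eps)^2}\right)-\frac{r^2\eps^2\eta^2}{2\tau}
\leq-\frac{r^2\eps^2\eta^2}{2}\,\frac{1-\tau}{\tau}\leq-\frac{b^2\eta^2}4 .
\]
Moreover, $E_k(1)=E_m(1)-j\ln(1+\eps)$, and $E_m(1)$ converges by \eqref{eq:Elimit}. Thus
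\[
\big|e^{E_k(U)}\big|\leq Ce^{-\eps j/2}e^{-b^2\eta^2/4}.
\]
Inserted into \eqref{eq:fg}, this proves the bound. The limits follow from \eqref{eq:Elimit} and \eqref{eq:Aib} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In terms of $f_j$ and $g_j$, Proposition~\ref{th:finite} reads
\begin{equation}\label{eq:riemann}
N^{-1/6}\cP_N(z,t)=\frac{e^\Phi}{2(1+\tau)t}\sqrt{\frac q{1+q}}\;\eps\sum_{j=0}^mG_j,\qquad
G_j=\frac{\beta^2}{\eps^2}\,\eps h_j\left(\frac{\eps^{1/2}r(1+t)}{1+q}f_j-\tau g_j\right)^2+c_jf_j^2.
\end{equation}
The coefficient of $f_j$ inside the square tends to $u(1+t)=u+b^2$. Let $\eps j\to s$, and use the notation of Lemma~\ref{th:integral}. Then $\eps h_j=(1-\tau^{j+1})/b^2\to W$, and \eqref{eq:c} gives $c_j\to2uW+4u^2sW+4u(s-W)$. By Lemma~\ref{th:airy},
\[
G_j\to4u\left\{uW\left[(uA+B)^2+sA^2\right]+\left(s-\tfrac12W\right)A^2\right\}.
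\]
The same lemma and $h_j\leq j+1$ give $0\leq G_j\leq C(1+\eps j)^2e^{-\eps j}$. Put $G_j=0$ for $j>m$. By dominated convergence and Lemma~\ref{th:integral},
\[
\eps\sum_jG_j=\int_0^\infty G_{\lfloor s/\eps\rfloor}\,ds\ \longrightarrow\ 4u\left(T_0+uT_1+u^2T_2+u^3T_3\right).
\]

For the exponent, write $\Phi=\frac12\alpha(r^2-m)+\frac m2\left[\alpha+\ln(1-\beta)\right]$. The first term tends to $\zeta u$ by \eqref{eq:limits}. In the second,
\[
\alpha+\ln(1-\beta)=\frac{1+\tau}{1+q}-\ln\left(1+\frac{1+\tau}q\right)
=-\frac{1-\tau^2}{2q^2}+\frac{3(1+\tau)-(1+\tau)^3}{3q^3}+O(q^{-4}),
\]
which is $-\eps^3\left(b^2u^2+\frac23u^3\right)+O(\eps^4)$. Hence $\Phi\to\zeta u-\frac12b^2u^2-\frac13u^3$. The remaining prefactor in \eqref{eq:riemann} tends to $1/(4t)$. Since $u/t=b^2/t^2$, we obtain \eqref{eq:main}.
\end{proof}

\subsection{Identifying the coefficients}\label{sec:coeff}

\begin{proof}[Proof of Lemma~\ref{th:integral}]
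Primes denote derivatives in $s$, and all integrals are over $s\in(0,\infty)$. Put $p=\zeta+s$ and $D=A'^2-AA''$, so that $\int D=T_3$ and $\int A^2=I$. The equation $A''=b^2A'+pA$ gives $B'=-pA$ and $D=-A'B-pA^2$. It follows that
\begin{gather}
b^2D-D'=A^2,\qquad b^2A^2-(A^2)'=2AB-b^2A^2,\qquad b^2AB-(AB)'=B^2+pA^2,\label{eq:three}\\
D+(AB)'=-2pA^2.\label{eq:fourth}
\end{gather}
Since $W(0)=0$ and $W'+b^2W=1$, integration by parts gives $\int W(b^2H-H')=\int H$ for every rapidly decaying smooth function $H$. We apply this to $H=D$, $A^2$ and $AB$ in turn. By \eqref{eq:three},
\begin{align*}
\int WA^2&=T_3,\\
\int2WAB&=I+b^2T_3=T_2,\\
\int W(B^2+sA^2)&=\int AB-\zeta T_3=b^2I+\tfrac12\Ai_b(\zeta)^2-\zeta T_3=T_1.
\end{align*}
These are the coefficients of $u^3$, $u^2$ and $u$ on the left of \eqref{eq:integral}. Integrating \eqref{eq:fourth} gives $\int pA^2=\frac12AB\big|_{s=0}-\frac12T_3$. The constant term is therefore
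\[
\int\left(s-\tfrac12W\right)A^2=\tfrac12\Ai_b(\zeta)\left(b^2\Ai_b(\zeta)-\Ai_b'(\zeta)\right)-\zeta I-T_3=T_0.\qedhere
\]
\end{proof}

\end{document}
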